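# THE ARGUMENT PRINCIPLE AND MEROMORPHIC EXTENDIBILITY TO FINITE RIEMANN SURFACES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $M$ be a finite Riemann surface, for instance a plane domain bounded by finitely many disjoint simple closed curves, and let $f$ be a continuous function on $bM$. We prove that $f$ extends meromorphically through $M$ with at most $J$ poles if and only if every zero-free function $f+g$, $g\in A(M)$, has winding number at least $-J$ along $bM$. The same holds with $1+gf$ in place of $f+g$. This answers two questions of J. Globevnik and proves a conjecture of his. We also determine exactly which winding numbers $f+g$ can have along the individual boundary curves.

## 1. Introduction and the main results

The work of H. Alexander and J. Wermer [AW] on boundaries of varieties led E. L. Stout [S] and Wermer [W] to test holomorphic extendibility by means of the argument principle. For continuous functions on the boundary of the unit disc $\Delta$, J. Globevnik [Gl1] showed that it suffices to test sums $f+g$ with $g$ holomorphic; D. Khavinson [K] gave another proof. Globevnik then treated multiply connected domains. Write $A(D)$ for the algebra of functions continuous on $\overline D$ and holomorphic on $D$. For a zero-free continuous function $s$ on $bD$, let $2\pi W(s)$ be its change of argument along $bD$.

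**Theorem 1.0** [Gl2] *Let $D\subset\mathbb C$ be a bounded domain bounded by finitely many disjoint simple closed curves, and let $f\in C(bD)$. Then $f$ is the boundary function of an element of $A(D)$ precisely when $W(f+g)\ge0$ for all $g\in A(D)$ with $f+g\ne0$ on $bD$.*

The later generalizations use the larger family of test functions $Pf+Q$, with $P$ and $Q$ both holomorphic. The condition $W(Pf+Q)\ge -J$ characterizes meromorphic extendibility with at most $J$ poles, on plane domains and on finite Riemann surfaces [Gl3, Gl4, Gl5]. Three problems were left open.

1. Can one take $P\equiv1$ when $J\ge1$ [Gl5, Section 5]? M. Raghupathi and M. L. Yattselev [RY] proved this for the disc when $f$ is Hölder continuous with exponent greater than $1/2$.
2. Can one take $P\equiv 1$ on a finite Riemann surface, at least when $J=0$ [Gl3, Section 6]?
3. Can one take $Q\equiv1$? For the disc and $J=0$ this is Conjecture 1.2 of [Gl6]. That paper proves it, for every $J$, for smooth functions on $b\Delta$ with finitely many zeros, all of finite order.

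We show that the answer to all three is yes, for all continuous functions.

Let $M$ be a finite Riemann surface, that is, a relatively compact domain in an open Riemann surface $R$ which is bounded by disjoint real-analytic simple closed curves $\Gamma_1,\dots,\Gamma_n$ and lies on one side of each. Orient $bM$ as the boundary of $M$. For a zero-free $s\in C(bM)$ let $W_j(s)$ be its winding number along $\Gamma_j$, and put $W(s)=W_1(s)+\dots+W_n(s)$.

We say that $f\in C(bM)$ *extends meromorphically through* $M$ if it is the boundary function of a meromorphic function on $M$ which has finitely many poles and is continuous up to $bM$. Let $N(f)$ be the number of these poles, counted with multiplicity, and put $N(f)=\infty$ if there is no such extension. Our main result is

**THEOREM 1.1** *Let $f\in C(bM)$ and let $J\ge0$ be an integer. The following are equivalent:*

*(a) $f$ extends meromorphically through $M$ with at most $J$ poles;*

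*(b) $W(f+g)\ge-J$ for every $g\in A(M)$ such that $f+g\neq0$ on $bM$;*

*(c) $W(1+gf)\ge-J$ for every $g\in A(M)$ such that $1+gf\ne0$ on $bM$.*

In fact, the argument principle is the only restriction on the winding numbers along the individual curves.

**THEOREM 1.2** *Let $f\in C(bM)$ and let $k_1,\dots,k_n$ be integers. There is a $g\in A(M)$ such that $f+g\ne0$ on $bM$ and $W_j(f+g)=k_j$ $(1\le j\le n)$ if and only if*
$$k_1+\dots+k_n\ge-N(f).$$
*If $f$ does not vanish identically on any $\Gamma_j$, the same is true with $1+gf$ in place of $f+g$.*

The domains of Theorem 1.0 are covered, since each is mapped onto a domain bounded by circles by a conformal map that extends to a homeomorphism of the closures [Gl2, Section 2]. In (b) and (c) it suffices to let $g$ run through a dense subset of $A(M)$, for instance the polynomials when $M=\Delta$.

The implications from (a) to (b) and (c), and the only if part of Theorem 1.2, follow from the argument principle. In Section 7 we deduce the rest from

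**THEOREM 1.3** *Suppose that $\psi\in C(bM)$ does not vanish identically on $\Gamma_1$ and does not extend to a function in $A(M)$. Then there is a $g\in A(M)$ such that $1+g\psi\ne0$ on $bM$, $W_1(1+g\psi)<0$, and $W_j(1+g\psi)=0$ for $2\le j\le n$.*

The proof is local, and it uses neither Theorem 1.0 nor the results of [RY]. In Section 3 we show that a singularity of a nearly constant function can be turned into one negative turn, made on a short arc. In Section 4 we transplant this construction to $M$. If there is no $g$ as in Theorem 1.3, it follows that $\psi$ continues analytically into $M$ (Section 5). The continuation obeys a maximum principle which forces $\psi$ to belong to $A(M)$ (Section 6).

## 2. Preliminaries

A *chart* is a holomorphic coordinate $z$ mapping an open set $U\subset R$ onto a disc $\{|z|<\rho'\}$. It is an *interior chart* if $U\subset M$. It is a *boundary chart at* $b\in bM$ if $z(b)=0$ and $M\cap U=\{\operatorname{Im}z>0\}$.

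Besides the theorems of Mittag-Leffler and Weierstrass on $R$ [F], we use three classical facts.

*Runge's theorem* [BS, FFW]. If $E$ is a compact subset of an open Riemann surface and no component of its complement is relatively compact, then every function holomorphic near $E$ is a uniform limit on $E$ of functions holomorphic on the whole surface.

*The Cauchy kernel* [BS, FFW]. There is a 1-form $\omega(\cdot,q)$ on $R$, jointly holomorphic off the diagonal of $R\times R$, which in local coordinates differs from $dz/(z-z(q))$ by a jointly holomorphic form. If $\eta$ is a bounded measurable $(0,1)$-form with compact support, then
$$T\eta(q)=\frac1{2\pi i}\int_R\omega(\cdot,q)\wedge\eta$$
is continuous on $R$ and satisfies $\bar\partial T\eta=\eta$. Forms defined only on part of $R$ will be extended by zero. The local form of $\omega$ shows that for each chart $z$ onto $\{|z|<2\}$ there is a constant $C$ such that
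$$|T(u\,d\bar z)|\le C\rho\sup|u|\quad\text{on }\overline M\tag{2.1}$$
whenever $u$ is supported in a disc of radius $\rho$ contained in $\{|z|\le1\}$. Also, $T\eta\to0$ uniformly on $\overline M$ if $\eta\to0$ uniformly with supports in a fixed compact set.

*The maximality theorem* of Wermer and Royden [R]. The only closed subalgebras of $C(bM)$ containing $A(M)|bM$ are $A(M)|bM$ and $C(bM)$.

We also need a family of peak functions.

**LEMMA 2.1** *Let $b\in\Gamma_j$. There are $P_t\in A(M)$, $t>0$, such that $P_t(b)=1$, $|P_t|\le1$, and $P_t\to0$ as $t\to0$, uniformly outside each neighbourhood of $b$. For small $t$ we have $|1-2P_t|\ge1/2$ on $bM$, and $1-2P_t$ has winding number $1$ along $\Gamma_j$ and $0$ along the other curves.*

**Proof.** Let $z$ be a boundary chart at $b$. Choose $h$ holomorphic on $R\setminus\{b\}$ such that $h-i/z$ is holomorphic at $b$. Since $\operatorname{Re}(i/z)\ge0$ for $\operatorname{Im}z\ge0$, we may add a constant to get $\operatorname{Re}h\ge0$ on $\overline M\setminus\{b\}$. Put $P_t=th/(1+th)$. The first three properties are clear.

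The map $\zeta\mapsto(1-\zeta)/(1+\zeta)$ is Lipschitz on the right half-plane. Hence $1-2P_t=(1-th)/(1+th)$ differs by $O(t)$ from $(z-it)/(z+it)$ on a fixed neighbourhood of $b$ in $\overline M$. Outside this neighbourhood it differs by $O(t)$ from $1$. This gives the last assertion. ∎

## 3. Two lemmas in the case of a disc

For $0<\alpha<1$ put $\Delta_\alpha=\{z\in\Delta:\operatorname{Re}z>1-\alpha\}$. A function on $b\Delta$ *extends to* $\Delta_\alpha$ if its restriction to the arc $\{\operatorname{Re}z>1-\alpha\}$ has a continuous extension which is holomorphic on $\Delta_\alpha$.

Let $\gamma=\{z\in b\Delta:|z-1|\le1/4\}$. If $\tau\in C(b\Delta)$ vanishes off $\gamma$, put
$$\widehat\tau(w)=\frac1{2\pi i}\int_{b\Delta}\frac{\tau(z)\,dz}{w-z}\qquad(w\notin\gamma).$$
The function $(w-1)\widehat\tau(w)$ is holomorphic off $\gamma$, including at infinity, where its value is $\frac1{2\pi i}\int\tau\,dz$. For $0<|w|<1$ the difference $\widehat\tau(1/\bar w)-\widehat\tau(w)$ is the Poisson integral of $\tau$.

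The first lemma says that a singularity near $1$, however weak, can be made to look like a simple pole by multiplying with a function that has no zeros.

**LEMMA 3.1** *Let $0<\alpha<1$. Suppose that $\sigma\in C(b\Delta)$ vanishes off $\gamma$ and does not extend to $\Delta_\alpha$. Then there are an entire function $p$ and a number $m$, with $1-10\sqrt\alpha\le|m|\le1$, such that*
$$|p(z)|\le\alpha\qquad(z\in\overline\Delta,\ |z-1|\ge3\sqrt\alpha)\tag{3.1}$$
*and such that $\tau=\sigma(e^p-1)$ satisfies*
$$|(w-1)\widehat\tau(w)-m|\le10\sqrt\alpha\qquad(|w-1|\ge1/2).\tag{3.2}$$

**Proof.** Write $u=z-1$. For $\kappa>0$ and $\lambda,\mu\in\mathbb C$ put
$$p_{\lambda,\mu}(z)=\lambda\exp\bigl[\kappa(u+\mu u-|\mu|^2)\bigr].$$
On $\overline\Delta$ we have $\operatorname{Re}u\le-|u|^2/2$. So the real part of $u+\mu u-|\mu|^2$ is at most $-|u|^2/2+|\mu||u|-|\mu|^2$. Completing the square in two ways gives
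$$|p_{\lambda,\mu}|\le|\lambda|e^{-\kappa|u|^2/4},\qquad|p_{\lambda,\mu}|\le|\lambda|e^{-\kappa|\mu|^2/2}\qquad\text{on }\overline\Delta.\tag{3.3}$$
For $|w-1|=1/2$ define the linear functional $\ell_w(h)=(w-1)\widehat{\sigma h}(w)$, and let
$$S_\kappa(\Lambda)=\sup\bigl\{|\ell_w(e^{p_{\lambda,\mu}}-1)|:\ |\lambda|\le\Lambda,\ \mu\in\mathbb C,\ |w-1|=1/2\bigr\}.$$
By (3.3), the functions $\lambda\mapsto\ell_w(e^{p_{\lambda,\mu}}-1)$ form a locally bounded family of entire functions vanishing at $0$. Thus $S_\kappa$ is finite and continuous, and $S_\kappa(0)=0$.

We first show that $S_\kappa(e^{\alpha\kappa})>1$ for arbitrarily large $\kappa$. Suppose not. The maximum principle in $w$ gives, for all large $\kappa$,
$$\Bigl|\frac1{2\pi i}\int_{b\Delta}\sigma\,(e^{p_{\lambda,0}}-1)\,dz\Bigr|\le1\qquad(|\lambda|\le e^{\alpha\kappa}).$$
By Cauchy's estimate for the derivative at $\lambda=0$, the integral $I(\kappa)=\frac1{2\pi i}\int\sigma e^{\kappa(z-1)}dz$ satisfies $|I(\kappa)|\le e^{-\alpha\kappa}$ for large $\kappa$. Therefore
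$$G(w)=\int_0^\infty e^{-\kappa(w-1)}I(\kappa)\,d\kappa$$
is holomorphic for $\operatorname{Re}w>1-\alpha$. It equals $\widehat\sigma$ for $\operatorname{Re}w>1$, and hence on the connected set $\{\operatorname{Re}w>1-\alpha,\ |w|>1\}$. On $\Delta_\alpha$, the holomorphic function $G-\widehat\sigma$ is then the sum of $G(w)-G(1/\bar w)$ and the Poisson integral of $\sigma$. So it extends $\sigma$ to $\Delta_\alpha$, a contradiction.

Consequently there are arbitrarily large $\kappa$ for which $S_\kappa(\Lambda)=1$ for some $\Lambda\le e^{\alpha\kappa}$. If $|\lambda|\le\Lambda$ and $|\mu|\ge2\sqrt\alpha$, then $|p_{\lambda,\mu}|\le e^{-\alpha\kappa}$ on $\overline\Delta$ by (3.3). So, if $\kappa$ is large, the supremum $S_\kappa(\Lambda)=1$ is attained by some $p=p_{\lambda,\mu}$ with $|\mu|\le2\sqrt\alpha$. We take $\kappa$ so large that also $\kappa\ge16/\alpha$ and $e^{-\alpha\kappa}\le\alpha$, and we fix this $p$. Then (3.1) follows from (3.3).

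Next we claim that
$$\bigl|\ell_w\bigl((u-2\bar\mu)(e^p-1)\bigr)\bigr|\le4/\sqrt\kappa\qquad(|w-1|=1/2).\tag{3.4}$$
For $0<t<1$ and $\xi\in\mathbb C$, direct computation gives
$$tp\,e^{\kappa\xi(u-2\bar\mu)}=p_{\lambda',\mu+\xi},\qquad\text{where }|\lambda'|=t|\lambda|e^{\kappa|\xi|^2}.$$
Consider the entire function
$$G_t(\xi)=\ell_w\bigl(\exp[tp\,e^{\kappa\xi(u-2\bar\mu)}]-1\bigr),$$
and define $r>0$ by $e^{\kappa r^2}=t^{-1/2}$. For $|\xi|=r$ we have $|\lambda'|\le\sqrt t\,\Lambda$. Since $S_\kappa(\Lambda)=1$, the Schwarz lemma in the variable $\lambda'$ gives $|G_t(\xi)|\le\sqrt t$. Hence $|G_t'(0)|\le\sqrt t/r$.

Now $G_t'(0)=\kappa t\,\ell_w\bigl((u-2\bar\mu)pe^{tp}\bigr)$, so
$$\bigl|\ell_w\bigl((u-2\bar\mu)pe^{tp}\bigr)\bigr|\le\Bigl(\frac{2}{\kappa\,t\log(1/t)}\Bigr)^{1/2}.$$
Integrate over $0<t<1$. Since $\int_0^1pe^{tp}dt=e^p-1$ and $\int_0^1(t\log(1/t))^{-1/2}dt=\sqrt{2\pi}$, we obtain (3.4).

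By (3.4),
$$|\ell_w(u(e^p-1))|\le2|\mu|+4/\sqrt\kappa\le5\sqrt\alpha.$$
Put $m=\frac1{2\pi i}\int\tau\,dz$. The identity $\frac{z-1}{w-z}=\frac{w-1}{w-z}-1$ shows that
$$\ell_w(u(e^p-1))=(w-1)\bigl[(w-1)\widehat\tau(w)-m\bigr].$$
This proves (3.2) for $|w-1|=1/2$, and the maximum principle gives it for $|w-1|\ge1/2$. By the choice of $p$, the maximum of $|(w-1)\widehat\tau(w)|$ on $|w-1|=1/2$ equals $1$. The bounds for $|m|$ follow. ∎

The Laplace transform step above is the classical argument behind Pólya's theorem on the indicator diagram [B, Chapter 5]. The Gaussian factor is modelled on the FBI transform, and (3.4) is an instance of the familiar gain in Cauchy estimates in complex tangential directions.

To pass from the apparent pole to a negative winding number we use the device of [Gl2]: we add a holomorphic function so as to make a real part constant.

**LEMMA 3.2** *For every $\varepsilon>0$ there are $\delta\in(0,1)$ and a neighbourhood $V$ of $-1$ with the following property. If $f\in C(b\Delta)$ satisfies $|f-1|\le\delta$ and does not extend to $\Delta_\delta$, then there are $k,v\in A(\Delta)$ such that*
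$$\operatorname{Re}\bigl[z(e^kf+v)\bigr]<-1/2\ \text{ on }b\Delta,\qquad|k|\le\varepsilon,\ \ |v|\le\varepsilon\ \text{ on }V\cap\overline\Delta .$$

**Proof.** For $|\theta|\le\pi$ let $q_\theta(z)=i\theta(1+z)/2$. Both $q_\theta$ and $2/(1-z)-e^{q_\theta}$ vanish at $-1$. Choose a disc $V$ centred at $-1$, of radius less than $1/2$, on which both have modulus at most $\varepsilon/2$ for all such $\theta$.

Suppose that no $\delta$ works. Then there are $\delta_\nu\to0$ and functions $f_\nu$ which satisfy the hypothesis with $\delta=\delta_\nu$ and for which the conclusion fails. Let $\chi$ be continuous on $b\Delta$, equal to $1$ for $|z-1|\le1/8$ and to $0$ for $|z-1|\ge1/5$. For large $\nu$, Lemma 3.1 applies to $\sigma_\nu=\chi(f_\nu-1)$ with $\alpha=\delta_\nu$, and gives $p_\nu,m_\nu,\tau_\nu$.

Passing to a subsequence, we may assume that $m_\nu\to m$, where $|m|=1$. Choose $q=q_\theta$ so that $e^{q(1)}m=-1$. By (3.1), uniformly on $b\Delta$,
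$$e^{p_\nu}f_\nu=e^{p_\nu}+\tau_\nu+\sigma_\nu+(1-\chi)(f_\nu-1)e^{p_\nu}=e^{p_\nu}+\tau_\nu+o(1).\tag{3.5}$$

Choose smooth functions $t_\nu$ vanishing off $\gamma$ such that $t_\nu-e^q\tau_\nu\to0$ uniformly. By Cauchy's formula,
$$\widehat{e^q\tau_\nu}(w)=\frac1{2\pi i}\int_{|\zeta-1|=1/2}\frac{e^{q(\zeta)}\widehat{\tau_\nu}(\zeta)}{w-\zeta}\,d\zeta\qquad(|w-1|\ge1).$$
So (3.2) and the choice of $q$ give
$$(w-1)\widehat{t_\nu}(w)\to-1\quad\text{uniformly for }|w-1|\ge1.\tag{3.6}$$

Let $y_\nu^+$ and $y_\nu^-$ be the restrictions of $\widehat{t_\nu}$ to the inside and to the outside of $b\Delta$. As $t_\nu$ is smooth, both are continuous up to $b\Delta$, and $t_\nu=y_\nu^--y_\nu^+$ there. Put $E_\nu(w)=wy_\nu^-(w)$ and $c_\nu=E_\nu(\infty)$. By (3.6), $c_\nu\to-1$. The function
$$B_\nu(z)=z^{-1}\,\overline{\bigl(E_\nu(1/\bar z)-c_\nu\bigr)}$$
belongs to $A(\Delta)$, and $\operatorname{Re}[z(y_\nu^--B_\nu)]=\operatorname{Re}c_\nu$ on $b\Delta$. Define
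$$k_\nu=p_\nu+q,\qquad v_\nu=y_\nu^+-B_\nu-e^{k_\nu}.$$
By (3.5), $e^{k_\nu}f_\nu+v_\nu=y_\nu^--B_\nu+o(1)$ on $b\Delta$. Hence $\operatorname{Re}[z(e^{k_\nu}f_\nu+v_\nu)]\to-1$ uniformly on $b\Delta$.

On $V\cap\overline\Delta$, (3.1) and (3.6) give the uniform limits $k_\nu\to q$, $y_\nu^+\to1/(1-z)$ and $B_\nu\to1/(z-1)$. Thus $v_\nu\to2/(1-z)-e^q$ there. So the conclusion holds for $f_\nu$ when $\nu$ is large, a contradiction. ∎

## 4. Good pairs

A *hole* is a set $H=\{|z|\le\rho\}$, $0<\rho<\rho'$, where $z$ is an interior chart, or a boundary chart at a point of $\Gamma_1$, onto $\{|z|<\rho'\}$. Let $\Omega$ be $M$ or $M\setminus H$. In either case $\Gamma_2,\dots,\Gamma_n$ are components of $b\Omega$.

Call $s\in C(b\Omega)$ *negative* if it has no zero, if $W_j(s)=0$ for $2\le j\le n$, and if its total winding number along $b\Omega$ is negative. The negative functions form an open subset of $C(b\Omega)$.

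Given $\varphi\in C(b\Omega)$, call the pair $(\Omega,\varphi)$ *good* if no function $1+g\varphi$, $g\in A(\Omega)$, is negative. Dividing by $e^k$ shows that then no function
$$e^k+v\varphi\qquad(k,v\in A(\Omega))$$
is negative. A good pair stays good when $\varphi$ is multiplied by a constant. Theorem 1.3 says that if $(M,\psi)$ is good and $\psi\not\equiv0$ on $\Gamma_1$, then $\psi$ extends to a function in $A(M)$.

In the next two lemmas $H=\{|z|\le\rho\}$ is a hole in a chart $z\colon U\to\{|z|<\rho'\}$. The function $\varphi$ is continuous on $bM\cup(U\cap\overline M)$, has no zero on $U\cap\overline M$, and is holomorphic on $U\cap M$.

**LEMMA 4.1** *If $(M\setminus H,\varphi)$ is good and $H'\subset M$ is a hole contained in the interior of $H$, then $(M\setminus H',\varphi)$ is good.*

**Proof.** Suppose that $s=1+g\varphi$ is negative, where $g\in A(M\setminus H')$. The function $g+1/\varphi$ is holomorphic near the curve $M\cap bH$, so it maps this curve onto a set of zero area. Adding a small constant to $g$, we may therefore assume that $s$ has no zero on $M\cap bH$. By the argument principle in the region between the holes, the winding number of $s$ along $b(M\setminus H)$ does not exceed that along $b(M\setminus H')$. So $s$ is negative on $b(M\setminus H)$, a contradiction. ∎

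Holes can also be enlarged. The proof is a gluing argument of the kind used for the Oka principle.

**LEMMA 4.2** *If $z$ is a boundary chart, let $\Omega=M$. If $z$ is an interior chart, let $\Omega=M\setminus\{|z|\le\rho_0\}$, where $0<\rho_0<\rho$. If $(\Omega,\varphi)$ is good, then so is $(M\setminus H,\varphi)$.*

**Proof.** Suppose that $g\in A(M\setminus H)$ and that $s=1+g\varphi$ is negative on $b(M\setminus H)$. Choose $\rho<\rho_1<\rho_2<\rho_3<\rho'$ so that $s$ has no zero on $L=\overline\Omega\cap\{\rho\le|z|\le\rho_3\}$. On $L$ write $s=z^me^\lambda$, where $m$ is an integer and $\lambda$ is continuous on $L$ and holomorphic in its interior. In the case of a boundary chart $L$ is simply connected, and we take $m=0$.

Choose smooth functions $\chi_1,\chi_2$ on $R$ such that $\chi_1=0$ near $H$, $\chi_1=1$ off $\{|z|<\rho_1\}$, $\chi_2=0$ on $\{|z|\le\rho_2\}$, and $\chi_2=1$ off $\{|z|<\rho_3\}$. Put $h=T(\lambda\bar\partial\chi_1)$ and
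$$S=z^m\exp(\chi_1\lambda-h)\quad\text{on }B=\overline\Omega\cap\{|z|\le\rho_3\}.$$
Then $S$ is continuous and zero-free on $B$ and holomorphic in its interior, and $S=se^{-h}$ where $|z|\ge\rho_1$. Extend $S$ to $b\Omega\setminus B$ by $S=se^{-h}$.

On $b(M\setminus H)$ the function $S/s$ has a continuous logarithm, so $S$ is negative there. Since $S$ has no zero on $\overline\Omega\cap H$, it is also negative on $b\Omega$.

The function $h$ is holomorphic near the compact set $E=\overline\Omega\setminus\{|z|<\rho_2\}$. Each of the finitely many components of $R\setminus E$ contains a point outside $\overline\Omega$. Remove one such point from each component and apply Runge's theorem. This gives $h_\nu\in A(\Omega)$ converging to $h$ uniformly on $E$. Define on $\overline\Omega$
$$u_\nu=\chi_2\,ge^{-h}+(1-\chi_2)\frac{S-e^{-h_\nu}}\varphi .$$
On $\Omega$ we have
$$\bar\partial u_\nu=\frac{e^{-h_\nu}-e^{-h}}{\varphi}\,\bar\partial\chi_2,$$
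which tends to $0$ uniformly. So $v_\nu=u_\nu-T(\bar\partial u_\nu)$ belongs to $A(\Omega)$, and $v_\nu-u_\nu\to0$ uniformly. On $b\Omega$,
$$e^{-h_\nu}+u_\nu\varphi=S+\chi_2(e^{-h_\nu}-e^{-h})\to S$$
uniformly. Hence $e^{-h_\nu}+v_\nu\varphi$ is negative for large $\nu$, a contradiction. ∎

We now transplant Lemma 3.2. Fix once and for all a smooth function $\chi$ on $\mathbb C$ with $0\le\chi\le1$, equal to $1$ on $\{|x|\le1\}$ and supported in $\{|x|<2\}$. It will be essential that $\delta$ below depends on $K$ only.

**LEMMA 4.3** *For every $K\ge1$ there is a $\delta\in(0,1)$ with the following property. Let $(\Omega,\varphi)$ be good. Let $x$ be a chart onto $\{|x|<3\}$ in which $\Omega$ is given by $\operatorname{Im}x>0$, and whose real diameter $I$ misses $\Gamma_2\cup\dots\cup\Gamma_n$. Regard $\chi$ as a function on $R$ by means of $x$. Suppose that*

*(i) $|\varphi|\le K$ on $b\Omega$;*

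*(ii) $|T(u\bar\partial\chi)|\le K\sup|u|$ on $\overline M$ for every bounded measurable function $u$;*

*(iii) $\varphi\neq0$ and $|1/\varphi-1|\le\delta$ on $I$.*

*Then $1/\varphi$ extends continuously from $(-\delta,\delta)$ to a holomorphic function on $\{|x|<\delta,\ \operatorname{Im}x>0\}$.*

**Proof.** Let $\varepsilon>0$ be small, depending only on $K$. The constants in the symbols $O(\varepsilon)$ below also depend only on $K$. Let $\delta_1$ and $V$ be given by Lemma 3.2.

Identify the upper half-plane with $\Delta$ by $\zeta=(it-x)/(it+x)$, where $t>0$ is so small that $\{|x|\ge1,\ \operatorname{Im}x\ge0\}$ is mapped into $V$. Choose $\delta\le\min(\delta_1,\varepsilon)$ so that $\{|x|<\delta,\ \operatorname{Im}x\ge0\}$ is mapped into $\{\operatorname{Re}\zeta>1-\delta_1\}$.

Suppose that the conclusion fails. Take a continuous function $f$ on $\mathbb R\cup\{\infty\}$ with $f=1/\varphi$ on $[-2,2]$ and $|f-1|\le\delta$. As a function of $\zeta$ it does not extend to $\Delta_{\delta_1}$. Lemma 3.2 gives $k$ and $v$, continuous on the closed upper half-plane and holomorphic inside, such that $|k|,|v|\le\varepsilon$ for $|x|\ge1$ and such that $s=e^kf+v$ satisfies $\operatorname{Re}(\zeta s)<-1/2$ on $\mathbb R\cup\{\infty\}$.

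Thus $|s|>1/2$, and $s$ has winding number $-1$. Since $s=1+O(\varepsilon)$ for $|x|\ge1$, its change of argument along $[-1,1]$ is $-2\pi+O(\varepsilon)$.

Consider on $b\Omega$ the function
$$s_0=e^{\chi k}+\chi v\varphi .$$
It equals $\varphi s=(1+O(\varepsilon))s$ on $[-1,1]$, and $1+O(\varepsilon)$ on the rest of $b\Omega$. So for small $\varepsilon$ we have $|s_0|>1/3$, and $s_0$ has winding number $-1$ along the component of $b\Omega$ containing $I$ and $0$ along the others. Hence $s_0$ is negative.

It remains to correct $\chi k$ and $\chi v$. Put
$$h=T(k\,\bar\partial\chi),\qquad h'=T\bigl(ve^{-h}(1-\chi k)\,\bar\partial\chi\bigr).$$
The functions $\tilde k=\chi k-h$ and $\tilde v=\chi ve^{-h}-h'$ belong to $A(\Omega)$. Since $\bar\partial\chi$ is supported in $\{|x|\ge1\}$, (ii) shows that $h$ and $h'$ are $O(\varepsilon)$ on $\overline\Omega$. By (i),
$$e^{\tilde k}+\tilde v\varphi=e^{-h}s_0-h'\varphi=e^{-h}\bigl(s_0+O(\varepsilon)\bigr)\quad\text{on }b\Omega .$$
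This function is negative if $\varepsilon$ is small enough, which contradicts the assumption that $(\Omega,\varphi)$ is good. ∎

## 5. Proof of Theorem 1.3, Part 1

In this section and the next we assume that $(M,\psi)$ is good and that $\psi\not\equiv0$ on $\Gamma_1$. We must prove that $\psi$ extends to a function in $A(M)$. We write $\|\cdot\|$ for the maximum norm on $bM$.

Let $\varphi$ be holomorphic and zero-free on the domain of an interior chart, and let $H$ be a hole in this chart. We write $(M\setminus H,\varphi)$ for the pair whose boundary function is $\psi$ on $bM$ and $\varphi$ on $bH$. A holomorphic germ at $a\in M$ is *admissible* if it is the germ of such a $\varphi$, where $a$ is interior to $H$ and $(M\setminus H,\varphi)$ is good. We do not assume that there is only one admissible germ at a given point.

**LEMMA 5.1** *(a) Admissible germs exist.*

*(b) Let $\varphi$ be holomorphic and zero-free on the domain of an interior chart $z$, and let its germ at $z=0$ be admissible. Then $(M\setminus H,\varphi)$ is good for every hole $H=\{|z|\le\rho\}$ in this chart. In particular, all germs of $\varphi$ are admissible.*

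**Proof.** (a) Choose $b\in\Gamma_1$ with $\psi(b)\ne0$ and a boundary chart $z$ at $b$ onto $\{|z|<2\}$. For small $r>0$ consider the good pair $(M,\psi/\psi(b))$ and the chart $x=z/r$. In the coordinate $z$, the form $\bar\partial\chi$ is $O(1/r)$ and is supported in a disc of radius $2r$. So by (2.1), conditions (i) and (ii) of Lemma 4.3 hold with a $K$ independent of $r$. By continuity, (iii) holds when $r$ is small.

Thus $1/\psi$ extends holomorphically to a half-disc centred at $b$. On a smaller half-disc the extension has no zero, so $\psi$ itself has a zero-free holomorphic extension there. By Lemma 4.2, $(M\setminus H,\psi)$ is good for a small hole $H$ centred at $b$. By Lemma 4.1, the germs of the extension at the points of $M$ interior to $H$ are admissible.

(b) This follows from Lemma 4.1 for small $\rho$, and then from Lemma 4.2 for all $\rho$. ∎

**LEMMA 5.2** *Let $g\in A(M)$ be such that $1+g\psi\ne0$ on $bM$ and $W_j(1+g\psi)=0$ for $1\le j\le n$. Then $1+g(a)\varphi(a)\ne0$ for every admissible germ $\varphi$ at a point $a\in M$.*

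**Proof.** Suppose that $1+g\varphi$ vanishes at $a$. Adding to $g$ a small multiple of a nonconstant function in $A(M)$ that vanishes at $a$, we may assume that this zero is isolated. Let $H$ be a small hole centred at $a$. Along $bH$, oriented as part of $b(M\setminus H)$, the function $1+g\varphi$ has negative winding number. So $(M\setminus H,\varphi)$ is not good, contrary to Lemma 5.1(b). ∎

Let $X$ be the closure in $\overline M\times\mathbb C$ of the set of all points $(a,\varphi(a))$, where $\varphi$ is an admissible germ at $a$.

**LEMMA 5.3** *We have $|w|\le\|\psi\|$ for all $(a,w)\in X$, so $X$ is compact. If $(b,w)\in X$ and $b\in bM$, then $w=0$ or $w=\psi(b)$.*

**Proof.** If an admissible germ satisfied $|\varphi(a)|>\|\psi\|$, the constant $g=-1/\varphi(a)$ would contradict Lemma 5.2. This proves the first assertion.

Suppose that $(b,w)\in X$, where $b\in bM$, $w\ne0$ and $w\ne\psi(b)$. Let $P_t$ be the functions of Lemma 2.1 for the point $b$. If $\psi(b)\ne0$, choose $\beta$ with $e^\beta=1-\psi(b)/w$ and put $g=(e^{\beta P_t}-1)/\psi(b)$. If $\psi(b)=0$, put $\beta=0$ and $g=-P_t/w$. In both cases $g\in A(M)$, $g(b)=-1/w$, and
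$$1+g\psi=e^{\beta P_t}+g\,(\psi-\psi(b))\quad\text{on }bM.$$
The first term on the right has modulus at least $e^{-|\beta|}$, and the second tends to $0$ uniformly as $t\to0$. So for a fixed small $t$, the hypothesis of Lemma 5.2 holds for $g+c$ whenever the constant $c$ is small enough.

Now take an admissible germ $\varphi$ at $a$ with $(a,\varphi(a))$ close to $(b,w)$. Then $c=-1/\varphi(a)-g(a)$ is small, and $1+(g(a)+c)\varphi(a)=0$. This contradicts Lemma 5.2. ∎

## 6. Proof of Theorem 1.3, Part 2

**LEMMA 6.1** *Let $Q(\cdot,w)$ be a polynomial in $w$ with coefficients in $A(M)$. Then*
$$|w\,Q(a,w)|\le\|\psi\,Q(\cdot,\psi)\|\qquad((a,w)\in X).$$

**Proof.** Put $F(a,w)=wQ(a,w)$ and $m=\max_X|F|$. Suppose that $m>\|F(\cdot,\psi)\|$. Let $Y$ be the set of all $a$ such that $|F(a,w)|=m$ for some $w$ with $(a,w)\in X$. By Lemma 5.3, $Y$ is a nonempty compact subset of $M$. We shall prove that $Y$ is open. This is impossible, since $M$ is connected and not compact.

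Let $a\in Y$, and let $w$ be as in the definition of $Y$. Note that $w\ne0$. Fix an interior chart $z$ onto $\{|z|<2\}$ with $z(a)=0$, and identify points with their coordinates. Choose admissible germs $\varphi_\nu$ at points $a_\nu\to0$ with $\varphi_\nu(a_\nu)\to w$. Let $r_\nu$ be the largest number in $(0,1]$ such that $\varphi_\nu$ extends to a zero-free holomorphic function on $\{|z-a_\nu|<r_\nu\}$.

By Lemma 5.1(b), the graph of this extension lies in $X$. In particular $|\varphi_\nu|\le\|\psi\|$. Passing to a subsequence, we may assume that $r_\nu\to r$ and that
$$\varphi_\nu(a_\nu+r_\nu\zeta)\to\Phi(\zeta)$$
locally uniformly for $\zeta\in\Delta$. Then $(r\zeta,\Phi(\zeta))\in X$ for $\zeta\in\Delta$, and $\Phi(0)=w$. The modulus of the holomorphic function $F(r\zeta,\Phi(\zeta))$ attains its maximum $m$ at $\zeta=0$, so this function is constant. If $r>0$, it follows that $Y$ contains $\{|z|<r\}$, as required.

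It remains to exclude $r=0$. In this case $F(a,\Phi(\zeta))$ is constant. The polynomial $F(a,\cdot)$ is not constant, since it vanishes at $0$ but not at $w$. Hence
$$\Phi\equiv w.\tag{6.1}$$

For large $\nu$ we have $r_\nu<1$. The function $1/\varphi_\nu$ is bounded away from zero on $\{|z-a_\nu|<r_\nu\}$. If it extended holomorphically to a larger concentric disc, it would have no zero on a slightly larger one, contrary to the choice of $r_\nu$. So $1/\varphi_\nu$ has a singular point $a_\nu+r_\nu e^{i\theta_\nu}$.

For $0<\delta<1$ consider the holes $H_\nu=\{|z-a_\nu|\le r_\nu e^{-\delta/2}\}$ and the charts $x$ defined, for large $\nu$, by
$$z=a_\nu+r_\nu\exp(i\theta_\nu-\delta/2-ix),\qquad|x|<3 .$$
In this chart $M\setminus H_\nu$ is given by $\operatorname{Im}x>0$, and the singular point is $x=i\delta/2$.

By Lemma 5.1(b) the pair $(M\setminus H_\nu,\varphi_\nu)$ is good. It stays good when its boundary function is divided by $w$, and that function is then bounded by $\|\psi\|/|w|$. In the coordinate $z$, the form $\bar\partial\chi$ is bounded by an absolute constant times $1/r_\nu$ and is supported in a disc of radius $e^2r_\nu$. So by (2.1), conditions (i) and (ii) of Lemma 4.3 hold with a constant $K$ that depends neither on $\nu$ nor on $\delta$.

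Now let $\delta$ be the number which Lemma 4.3 assigns to this $K$. By (6.1), $w/\varphi_\nu\to1$ uniformly on $bH_\nu$, so (iii) holds for large $\nu$. Therefore $w/\varphi_\nu$ extends holomorphically from $(-\delta,\delta)$ to $\{|x|<\delta,\ \operatorname{Im}x>0\}$. Having the same boundary values, the extension agrees with $w/\varphi_\nu$ on the part of this half-disc where $\operatorname{Im}x<\delta/2$. So $x=i\delta/2$ is not a singular point, a contradiction. ∎

We can now complete the proof of Theorem 1.3. By Lemma 5.1(a) there is a point $(a,w)\in X$ with $a\in M$ and $w\ne0$. Apply Lemma 6.1 to the powers $Q^\nu$, take $\nu$-th roots, and let $\nu\to\infty$. This gives
$$|Q(a,w)|\le\|Q(\cdot,\psi)\|\tag{6.2}$$
for every polynomial $Q$ with coefficients in $A(M)$.

Suppose that $\psi$ does not extend to a function in $A(M)$. By the maximality theorem, the functions $Q(\cdot,\psi)$ are then dense in $C(bM)$. Choose $h\in A(M)$ with $h(a)=0$ and $h\ne0$ on $bM$. Approximating $1/h$, we find $Q_0$ with $\|1-hQ_0(\cdot,\psi)\|<1$. Then $Q=1-hQ_0$ violates (6.2), since $Q(a,w)=1$. This proves Theorem 1.3. ∎

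## 7. Proofs of Theorems 1.1 and 1.2

Let $f\in C(bM)$, and let $\mathcal S$ be the set of all functions $1+gf$, $g\in A(M)$, that have no zero on $bM$. It contains the constant $1$.

**LEMMA 7.1** *Let $s\in\mathcal S$ and suppose that $f\not\equiv0$ on $\Gamma_j$.*

*(a) There is an $s'\in\mathcal S$ with $W_j(s')=W_j(s)+1$ and $W_l(s')=W_l(s)$ for $l\ne j$.*

*(b) If $f/s$ does not extend to a function in $A(M)$, there is an $s'\in\mathcal S$ with $W_j(s')<W_j(s)$ and $W_l(s')=W_l(s)$ for $l\ne j$.*

*(c) If $f/s$ extends to a function in $A(M)$, then $N(f)=-W(s)$.*

**Proof.** (a) Choose $b\in\Gamma_j$ with $f(b)\ne0$, let $P_t$ be as in Lemma 2.1, and put $c=s(b)/f(b)$ and $s'=s-2cP_tf$. The difference
$$s'-s(1-2P_t)=2P_t\,(s-cf)$$
tends to $0$ uniformly on $bM$ as $t\to0$, because $s-cf$ vanishes at $b$. By Lemma 2.1, $s'$ has the required properties for small $t$.

(b) Apply Theorem 1.3 to $\psi=f/s$, with $\Gamma_j$ in the role of $\Gamma_1$, and put $s'=s(1+g\psi)=s+gf$.

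(c) Write $s=1+g_0f$, and let $h\in A(M)$ extend $f/s$. Then $u=1-g_0h$ extends $1/s$, so it has exactly $-W(s)$ zeros in $M$. None of them is a zero of $h$. Hence $h/u$ is a meromorphic extension of $f$ with exactly $-W(s)$ poles. ∎

The statements about $f+g$ reduce to those about $1+gf$. Indeed, choose a constant $c>\|f\|$ and put $\tilde f=1/(f+c)$. Then
$$f+(c+g)=(f+c)(1+g\tilde f),\qquad W_j(f+c)=0\quad(1\le j\le n).$$
So the same $n$-tuples of winding numbers occur for the functions $f+g$ and for the functions $1+g\tilde f$. Moreover $N(\tilde f)=N(f)$. For $f$ extends meromorphically if and only if $\tilde f$ does, and in that case the extension of $f+c$ has as many zeros as poles.

**Proof of Theorem 1.1.** By the preceding reduction it is enough to show that (c) implies (a). We may assume that $f\not\equiv0$. As in [Gl5, Section 5], we pass to a test function of least winding number. By (c) there is an $s\in\mathcal S$ for which $W(s)$ is minimal, and $W(s)\ge-J$. By Lemma 7.1(b), $f/s$ extends to a function in $A(M)$. By Lemma 7.1(c), $N(f)=-W(s)\le J$. ∎

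**Proof of Theorem 1.2.** By the same reduction it is enough to treat $1+gf$, where $f$ vanishes identically on no $\Gamma_j$. Let $k_1+\dots+k_n\ge-N(f)$. Starting from $s=1$ and using Lemma 7.1(a), we find $s\in\mathcal S$ with $W_j(s)\ge k_j$ for all $j$. Among all such $s$ choose one for which $W(s)$ is minimal.

Suppose that $W_j(s)>k_j$ for some $j$. Then $W(s)>-N(f)$, so by Lemma 7.1(c) the function $f/s$ does not extend to a function in $A(M)$. By Lemma 7.1(b) we can lower $W_j$ without changing the other winding numbers. If it drops below $k_j$, we raise it to $k_j$ by Lemma 7.1(a). The resulting function contradicts the minimality of $W(s)$. Hence $W_j(s)=k_j$ for all $j$. ∎

## REFERENCES

[AW] H. Alexander and J. Wermer: Linking numbers and boundaries of varieties. Ann. Math. 151 (2000) 125–150

[B] R. P. Boas: *Entire Functions.* Academic Press, New York, 1954

[BS] H. Behnke and K. Stein: Entwicklung analytischer Funktionen auf Riemannschen Flächen. Math. Ann. 120 (1949) 430–461

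[F] O. Forster: *Lectures on Riemann Surfaces.* Springer, New York, 1981

[FFW] J. E. Fornæss, F. Forstnerič and E. F. Wold: Holomorphic approximation: the legacy of Weierstrass, Runge, Oka–Weil, and Mergelyan. arXiv:1802.03924

[Gl1] J. Globevnik: Holomorphic extendibility and the argument principle. Contemp. Math. 382 (2005) 171–175

[Gl2] J. Globevnik: The argument principle and holomorphic extendibility. J. Analyse Math. 94 (2004) 385–395

[Gl3] J. Globevnik: The argument principle and holomorphic extendibility to finite Riemann surfaces. Math. Z. 253 (2006) 219–225

[Gl4] J. Globevnik: Meromorphic extendibility and the argument principle. Publ. Mat. 52 (2008) 171–188

[Gl5] J. Globevnik: On meromorphic extendibility. J. Math. Anal. Appl. 351 (2009) 285–290

[Gl6] J. Globevnik: The winding number of $Pf+1$ for polynomials $P$ and meromorphic extendibility of $f$. arXiv:1202.1669

[K] D. Khavinson: A note on a theorem of J. Globevnik. Contemp. Math. 382 (2005) 227–228

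[R] H. L. Royden: The boundary values of analytic and harmonic functions. Math. Z. 78 (1962) 1–24

[RY] M. Raghupathi and M. L. Yattselev: Meromorphic extendibility and rigidity of interpolation. J. Math. Anal. Appl. 377 (2011) 828–833

[S] E. L. Stout: Boundary values and mapping degree. Michigan Math. J. 47 (2000) 353–368

[W] J. Wermer: The argument principle and boundaries of analytic varieties. Oper. Theory Adv. Appl. 127, Birkhäuser, Basel, 2001, 639–659
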